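\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\cl}{\Lambda}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\DF}{\mathbf{D}_F}
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The structure theorem for formal affine Demazure algebras]{A short proof of the structure theorem for formal affine Demazure algebras of Kac-Moody root systems}
\author{Claude}
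\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calm\`es, Zainoulline and Zhong showed that the formal affine Demazure algebra of a Kac-Moody root system consists of all elements of the twisted group algebra which preserve the formal group algebra. We give a short elementary proof, valid for every generalized Cartan matrix, every Demazure lattice and every formal group law over a domain of characteristic $0$. The general position arguments of the original proof are replaced by the elimination step from Dedekind's lemma on the independence of characters.
\end{abstract}

\section{Introduction}

Kostant and Kumar \cite{KK86, KK90} described the equivariant cohomology and $K$-theory of Kac-Moody flag varieties by means of two rings of divided difference operators. Both rings sit inside a twisted group algebra $Q_W$ of the Weyl group $W$. Their versions for an arbitrary formal group law $F$ are the formal affine Demazure algebras $\DF$, studied in \cite{HMSZ, CZZ1} for finite root systems and in \cite{Le, CZZ} for Kac-Moody root systems. The central fact about $\DF$ is the structure theorem of Calm\`es, Zainoulline and Zhong \cite[Theorem~4.1]{CZZ}. It states that over a domain of characteristic $0$
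\[
\DF=\{z\in Q_W\mid z\cdot S\subseteq S\},
\]
where $S$ is the formal group algebra. The basis, the relations and the coproduct of $\DF$ are all derived from it in \cite{CZZ}.

The only proof of this statement that we know of is that of \cite[\S\S3--4]{CZZ}, which adapts the analysis of zeros and poles in \cite{KK86, KK90} to power series. It extends scalars, passes to the additive law by means of the logarithm of $F$, and compares four spectra in order to produce a dense set of primes in general position on each root divisor. It then splits $z$ into a symmetric and an antisymmetric part and tests each part on a function vanishing to high order at translates of such a prime.

In the present paper we give a proof which needs none of these steps. If $z=\sum_y q_y\de_y$ preserves $S$ and $u\in S$, then $zu-v(u)z$ also preserves $S$, and it has no $\de_v$-term. Repeating this operation isolates any one coefficient $q_w$, multiplied by differences $w(u)-v(u)$. These differences can be chosen prime to the element $x_\al\in S$ attached to a given root $\al$, except when $v=s_\al w$, where one factor $x_\al$ appears. This bounds the denominator of a top coefficient of $z$ (Proposition~\ref{prop:top}), and induction on length gives the theorem together with a basis of $\DF$ (Theorem~\ref{thm:main}). The external input consists of three textbook properties of roots and the description of $S$ as a power series ring.

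The ingredients are classical. The elimination is the step used in Artin's proof of Dedekind's lemma \cite{Ar}. Skew group rings are exploited as bimodules in a similar spirit in the theory of Galois orders \cite{FO, Ha}. The final induction is that of Ginzburg, Kapranov and Vasserot \cite[Lemma~2.8 and Theorem~2.5]{GKV}. In their work the bounds on poles are part of the definition of the algebra, and the comparison with operators preserving regular functions is made in finite type, using the Pittie-Steinberg theorem \cite[Proposition~2.3]{GKV}. Our contribution is to obtain the required bound directly from the condition $z\cdot S\subseteq S$.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:elim} contains the elimination argument, and Section~\ref{sec:main} proves the theorem. There we also recover the divisibility result of \cite{CZZ} and observe that the proof extends to positive characteristic.

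\section{Preliminaries}\label{sec:prelim}

\subsection{Roots and Demazure lattices}
Fix a generalized Cartan matrix, not necessarily symmetrizable, and a realization of it, with linearly independent simple roots $\al_1,\ldots,\al_n\in\mathfrak{h}^*$ and simple coroots $\al_1^\vee,\ldots,\al_n^\vee\in\mathfrak{h}$. We write $W$ for the Weyl group, $e$ for its identity, $s_i$ for the simple reflections and $\ell$ for the length function. Let $\Phi=\bigcup_i W\al_i$ be the set of real roots, called simply roots below. A root $\al$ defines a reflection $s_\al(\la)=\la-\pair{\la,\al^\vee}\al$, and $ws_\al w^{-1}=s_{w(\al)}$.

We use the following standard facts, for which see \cite[Ch.~1 and 3]{Ka} and \cite[\S1.3]{Ku}.
\begin{itemize}
\item[(R1)] Every root is an integral combination of simple roots whose coefficients are all $\ge0$ or all $\le0$. Accordingly $\Phi=\Phi_+\amalg\Phi_-$.
\item[(R2)] If $w=s_{i_1}\cdots s_{i_l}$ is reduced, then $\Phi_w:=\Phi_+\cap w(\Phi_-)$ consists of the $l$ distinct roots $s_{i_1}\cdots s_{i_{k-1}}(\al_{i_k})$, $1\le k\le l$. In particular, if $w$ maps all simple roots to positive roots, then $\Phi_w=\emptyset$ and $w=e$.
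\item[(R3)] If $\al\in\Phi_+$ and $\ell(s_\al w)\le\ell(w)$, then $\al\in\Phi_w$.
\end{itemize}

Fix a Demazure lattice $\cl$ \cite[Definition~3.1]{Le}. This is a finitely generated subgroup of $\mathfrak{h}^*$ on which the simple coroots take integer values, and such that each simple root belongs to some $\Z$-basis of $\cl$. It is $W$-stable. Hence every root $\al$ belongs to a basis of $\cl$, and $s_\al(\la)\in\la+\Z\al$ for all $\la\in\cl$.

\subsection{The formal group algebra}
Let $R$ be a domain of characteristic $0$, and let $F$ be a one-dimensional commutative formal group law over $R$. The formal group algebra $S=R[[\cl]]_F$ of \cite[\S2]{CPZ} contains elements $x_\la$, $\la\in\cl$, with $x_0=0$ and $x_{\la+\mu}=F(x_\la,x_\mu)$. For every basis $\om_1,\ldots,\om_m$ of $\cl$ it is the power series ring
\[
S=R[[x_{\om_1},\ldots,x_{\om_m}]].
\]
An element $w\in W$ acts by the substitution $x_\la\mapsto x_{w(\la)}$. Since $F(x,y)\equiv x+y$ modulo terms of degree $\ge2$, we have
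\begin{equation}\label{eq:linear}
x_\la=\sum_j k_jx_{\om_j}+(\text{terms of degree}\ge2)\qquad\text{for }\la=\sum_jk_j\om_j.
\end{equation}

\begin{lem}\label{lem:S}
Let $\al\in\Phi$ and $\la,\mu\in\cl$.
\begin{itemize}
\item[(a)] The element $x_\al$ is prime in the domain $S$.
\item[(b)] It divides $x_\la-x_\mu$ if and only if $\la-\mu\in\Z\al$.
\item[(c)] We have $x_\al-x_{-\al}=x_\al g$ with $g\in S$ and $x_\al\nmid g$.
\end{itemize}
\end{lem}
\begin{proof}
Choose a basis with $\om_1=\al$, so that $x_\al$ is one of the variables. This gives (a). If $\la=\mu+k\al$, then $x_\la=F(x_\mu,x_{k\al})\equiv x_\mu$ modulo $x_\al$, because $x_{k\al}$ is a series in $x_\al$ without constant term. If $\la-\mu\notin\Z\al$, then by \eqref{eq:linear} some $x_{\om_j}$ with $j>1$ occurs in $x_\la-x_\mu$ with a nonzero integer coefficient. This proves (b). Finally, $x_\al-x_{-\al}$ is a series in $x_\al$ beginning with $2x_\al$, whence (c).
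\end{proof}

By (b), the elements $x_\al$ and $x_{-\al}$ divide each other. Also by (b), the substitution $s_\al$ fixes each variable modulo $x_\al$, so that
\begin{equation}\label{eq:cong}
s_\al(u)\equiv u \pmod{x_\al}\qquad\text{for all }u\in S.
\end{equation}

\subsection{The formal affine Demazure algebra}
The ring $Q=S[\frac1{x_\al}\mid\al\in\Phi_+]$ inherits the action of $W$. The twisted group algebra $Q_W$ is the free left $Q$-module on symbols $\de_w$, $w\in W$, with product $(q\de_w)(q'\de_{w'})=qw(q')\de_{ww'}$. We identify $q\in Q$ with $q\de_e$, and let $Q_W$ act on $Q$ by $(q\de_w)\cdot q'=qw(q')$. The support of $z=\sum_w q_w\de_w$ is the finite set $\supp z=\{w\mid q_w\ne0\}$.

\begin{defi}
The formal affine Demazure algebra $\DF$ is the $R$-subalgebra of $Q_W$ generated by $S$ and the elements $X_\al=\frac1{x_\al}(1-\de_{s_\al})$, $\al\in\Phi$. We also set
\[
\M=\{z\in Q_W\mid z\cdot S\subseteq S\}.
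\]
\end{defi}

The set $\M$ is a subring of $Q_W$ containing $S$, and it contains every $X_\al$ by \eqref{eq:cong}. Thus $\DF\subseteq\M$.

For each $w\in W$ fix a reduced word $I_w=(i_1,\ldots,i_l)$, and put
\[
X_{I_w}=X_{\al_{i_1}}\cdots X_{\al_{i_l}},\qquad c_w=\prod_{\al\in\Phi_w}x_\al.
\]
The following triangularity is well known (cf.\ \cite[Lemma~5.4]{CZZ1}).

\begin{lem}\label{lem:tri}
We have $X_{I_w}\in(-1)^{\ell(w)}c_w^{-1}\de_w+\sum_{\ell(v)<\ell(w)}Q\de_v$. In particular, the $X_{I_w}$ are left linearly independent over $Q$.
\end{lem}
\begin{proof}
Expand the product. Taking the reflection term in every factor gives $(-1)^{\ell(w)}c_w^{-1}\de_w$ by (R2). Any other choice gives a multiple of $\de_v$, where $v$ is a product of fewer than $\ell(w)$ simple reflections.
\end{proof}

\section{Elimination and denominators of top coefficients}\label{sec:elim}

In this section we show that a top coefficient of an element of $\M$ has no larger denominator than the top coefficient of the corresponding $X_{I_w}$. We begin by isolating a single coefficient.

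\begin{lem}\label{lem:elim}
Let $z=\sum_y q_y\de_y\in\M$, let $w\in\supp z$, and set $E=\supp z\setminus\{w\}$. For any elements $u_v\in S$, $v\in E$, we have
\[
q_w\prod_{v\in E}\big(w(u_v)-v(u_v)\big)\in S.
\]
\end{lem}
\begin{proof}
Since $\M$ is a ring containing $S$, it contains
\[
zu_v-v(u_v)z=\sum_y q_y\big(y(u_v)-v(u_v)\big)\de_y.
\]
Perform this operation successively for all $v\in E$. The coefficient of $\de_y$ is multiplied by $\prod_{v\in E}(y(u_v)-v(u_v))$, which is zero for $y\in E$. Only the $\de_w$-term survives, and applying it to $1\in S$ gives the claim.
\end{proof}

The next lemma is a lattice form of the familiar fact that a wall is fixed pointwise only by $e$ and by its reflection.

\begin{lem}\label{lem:wall}
Let $\al\in\Phi$ and $v,w\in W$. If $w(\la)-v(\la)\in\Z\al$ for all $\la\in\cl$, then $v=w$ or $v=s_\al w$.
\end{lem}
\begin{proof}
The element $t=vw^{-1}$ satisfies $t(\la)\in\la+\Z\al$ for all $\la\in\cl$, and we must show that $t\in\{e,s_\al\}$. After conjugating, we may assume that $\al=\al_i$ is simple. One of $t$ and $ts_i$ maps $\al_i$ to a positive root; call it $h$. For $j\ne i$, the root $h(\al_j)$ lies in $\al_j+\Z\al_i$, so it is positive by (R1). Hence $h=e$ by (R2).
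\end{proof}

\begin{prop}\label{prop:top}
Let $z=\sum_y q_y\de_y\in\M$, and let $w$ have maximal length in $\supp z$. Then $c_wq_w\in S$.
\end{prop}
\begin{proof}
Suppose not. Write $c_wq_w=p/d$, where $p\in S$ and $d$ is a product of as few elements $x_\be$, $\be\in\Phi_+$, as possible. Let $x_\al$ be one of these factors. By minimality, $x_\al\nmid p$.

For each $v\in E=\supp z\setminus\{w\}$ we choose $\la_v\in\cl$ as follows, and we put $f_v=x_{w(\la_v)}-x_{v(\la_v)}$.
\begin{itemize}
\item If $v\ne s_\al w$, Lemma~\ref{lem:wall} provides $\la_v$ with $w(\la_v)-v(\la_v)\notin\Z\al$. Then $x_\al\nmid f_v$ by Lemma~\ref{lem:S}(b).
\item If $v=s_\al w$, take $\la_v=w^{-1}(\al)$. Then $f_v=x_\al g$ with $x_\al\nmid g$ by Lemma~\ref{lem:S}(c). In this case $\ell(s_\al w)\le\ell(w)$ by the choice of $w$, so $x_\al\mid c_w$ by (R3).
\end{itemize}
Since $x_\al$ is prime, $\prod_{v\in E}f_v$ equals $f$ or $x_\al f$ for some $f\in S$ with $x_\al\nmid f$, and the second alternative occurs only if $x_\al\mid c_w$. Lemma~\ref{lem:elim} with $u_v=x_{\la_v}$ gives $q_w\prod_{v\in E}f_v\in S$. So in either case $fp/d=fc_wq_w\in S$. Thus $x_\al$ divides $fp$, although it divides neither $f$ nor $p$. This is a contradiction.
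\end{proof}

\begin{rem}
The proof in \cite{CZZ} distinguishes elements $v\in W$ by the points $v^{-1}(\mathfrak p)$ of $\Spec S$, for a prime $\mathfrak p$ containing $x_\al$. The prime $x_\al S$ itself does not suffice for this, since it is stable under every $v$ with $v(\al)=\pm\al$. This is why primes in general position are needed there. Lemma~\ref{lem:elim} only requires the homomorphisms $S\to S/x_\al S$, $u\mapsto v(u)$, to be distinct, even if their kernels coincide.
\end{rem}

\section{The structure theorem}\label{sec:main}

We can now prove \cite[Theorem~4.1]{CZZ}. The same induction yields the basis of $\DF$.

\begin{theo}\label{thm:main}
For any generalized Cartan matrix, any Demazure lattice and any formal group law $F$ over a domain $R$ of characteristic $0$, we have
\[
\DF=\{z\in Q_W\mid z\cdot S\subseteq S\}=\bigoplus_{w\in W}SX_{I_w}.
\]
\end{theo}
\begin{proof}
The sum is direct by Lemma~\ref{lem:tri}, and $\bigoplus_w SX_{I_w}\subseteq\DF\subseteq\M$. Conversely, let $z=\sum_w q_w\de_w$ be a nonzero element of $\M$, and let $k$ be the maximal length in $\supp z$. By Proposition~\ref{prop:top},
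\[
z'=(-1)^k\sum_{\ell(w)=k}c_wq_wX_{I_w}
\]
lies in $\bigoplus_w SX_{I_w}$. So $z-z'\in\M$, and by Lemma~\ref{lem:tri} it is supported on elements of length less than $k$; in particular it is zero if $k=0$. Induction on $k$ shows that $z\in\bigoplus_w SX_{I_w}$.
\end{proof}

The divisibility statement \cite[Proposition~3.3]{CZZ}, on which the original proof rests, now becomes a consequence of the theorem.

\begin{cor}
Let $z=\sum_w p_wX_{I_w}$ with $p_w\in S$, and let $\al\in\Phi_+$. If $z\cdot S\subseteq x_\al S$, then $x_\al\mid p_w$ for all $w$. Moreover, $\DF$ acts faithfully on $S$.
\end{cor}
\begin{proof}
If $z\cdot S\subseteq x_\al^NS$, then $x_\al^{-N}z\in\M$, so $x_\al^N\mid p_w$ for all $w$ by Theorem~\ref{thm:main} and Lemma~\ref{lem:tri}. Take $N=1$ for the first claim. If $z\cdot S=0$, then $N$ is arbitrary, and all $p_w$ vanish.
\end{proof}

Since the logarithm of $F$ was never used, the argument also applies to laws of finite height in positive characteristic. For $k\in\Z$, let $[k](x)\in R[[x]]$ denote the $k$-series of $F$, so that $x_{k\la}=[k](x_\la)$.

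\begin{prop}
Let $R$ be a domain of characteristic $p>0$, and suppose that $[p](x)\ne0$. If $p=2$, suppose also that each simple coroot takes an odd value on $\cl$. Then the conclusion of Theorem~\ref{thm:main} holds.
\end{prop}
\begin{proof}
The characteristic was used only in Lemma~\ref{lem:S}(c) and in the ``only if'' part of Lemma~\ref{lem:S}(b).

For $k\ge1$, the series $[k]$ is a composite of copies of $[p]$ and of a series with nonzero linear term. It is therefore nonzero, as $R$ is a domain. If $\la-\mu\notin\Z\al$, choose a basis of $\cl$ with $\om_1=\al$ and $\la-\mu\in k\om_2+\Z\al$ for some $k\ge1$. Then $x_{\la-\mu}\equiv[k](x_{\om_2})\not\equiv0$ modulo $x_\al$, and hence $x_\la\not\equiv x_\mu$. So (b) remains true.

Part (c) is unchanged if $p\ne2$. If $p=2$, choose $\mu\in\cl$ with $\pair{\mu,\al^\vee}$ odd, which is possible because $\al^\vee$ is $W$-conjugate to a simple coroot. By (b) and \eqref{eq:linear}, we have $x_\mu-x_{s_\al(\mu)}=x_\al g$, where $g$ has constant term $\pair{\mu,\al^\vee}\ne0$ in $R$. It then suffices to take $\la_v=w^{-1}(\mu)$ in the second case of the proof of Proposition~\ref{prop:top}.
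\end{proof}

\begin{thebibliography}{HMSZ}

\bibitem[Ar]{Ar} E.~Artin, \emph{Galois Theory}, 2nd ed., Notre Dame Mathematical Lectures 2, 1944.

\bibitem[CPZ]{CPZ} B.~Calm\`es, V.~Petrov, K.~Zainoulline, \emph{Invariants, torsion indices and oriented cohomology of complete flags}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 46 (2013), 405--448.

\bibitem[CZZ1]{CZZ1} B.~Calm\`es, K.~Zainoulline, C.~Zhong, \emph{A coproduct structure on the formal affine Demazure algebra}, Math. Z. 282 (2016); arXiv:1209.1676.

\bibitem[CZZ]{CZZ} B.~Calm\`es, K.~Zainoulline, C.~Zhong, \emph{Formal affine Demazure and Hecke algebras of Kac-Moody root systems}, arXiv:1703.10641.

\bibitem[FO]{FO} V.~Futorny, S.~Ovsienko, \emph{Galois orders in skew monoid rings}, J. Algebra 324 (2010), 598--630; arXiv:math/0610069.

\bibitem[GKV]{GKV} V.~Ginzburg, M.~Kapranov, E.~Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. 128 (1997), 1--19; arXiv:alg-geom/9512017.

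\bibitem[Ha]{Ha} J.~T.~Hartwig, \emph{Principal Galois orders and Gelfand-Zeitlin modules}, Adv. Math. 359 (2020); arXiv:1710.04186.

\bibitem[HMSZ]{HMSZ} A.~Hoffnung, J.~Malag\'on-L\'opez, A.~Savage, K.~Zainoulline, \emph{Formal Hecke algebras and algebraic oriented cohomology theories}, Selecta Math. 20 (2014); arXiv:1208.4114.

\bibitem[Ka]{Ka} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KK86]{KK86} B.~Kostant, S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac-Moody group $G$}, Adv. Math. 62 (1986), 187--237.

\bibitem[KK90]{KK90} B.~Kostant, S.~Kumar, \emph{$T$-equivariant $K$-theory of generalized flag varieties}, J. Differential Geom. 32 (1990), 549--603.

\bibitem[Ku]{Ku} S.~Kumar, \emph{Kac-Moody groups, their flag varieties and representation theory}, Progress in Mathematics 204, Birkh\"auser, 2002.

\bibitem[Le]{Le} M.-A.~Leclerc, \emph{The hyperbolic formal affine Demazure algebra}, arXiv:1505.05097.

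\end{thebibliography}

\end{document}
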